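\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\im{\mathrm{i}}
\def\e{\mathrm{e}}
\def\dd{\mathrm{d}}
\def\hol{\mathrm{hol}}
\def\Ad{\mathrm{Ad}}
\def\gerbe{\mathcal{G}}
\def\jandl{\mathcal{J}}
\def\iso{\mathcal{A}}
\def\double{\hat\Sigma}
\def\lieg{\mathfrak{g}}
\def\liet{\mathfrak{t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Unoriented WZW Models on compact Lie Groups:\\ Classification and Ward Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Wess-Zumino term on an unoriented surface is the holonomy of a bundle gerbe with Jandl structure. We classify these structures for every compact connected Lie group, every WZW gerbe on it, and every isometric involution that reverses the curvature. They exist if and only if two explicit conditions on the cocharacter lattice hold. We then prove a Polyakov-Wiegmann formula for their holonomy, including the phases of large gauge transformations. It shows that the integrand of the unoriented path integral obeys the chiral Ward identities of the complex double.
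\end{abstract}

\tableofcontents

\section{Introduction}

A Wess-Zumino-Witten (WZW) model on oriented surfaces is specified by a compact connected Lie group $G$, an invariant metric, and a bundle gerbe $\gerbe$ whose curvature is the Cartan 3-form $H$ of that metric. Schreiber, Schweigert and Waldorf \cite{SSW} found the data that extend the model to unoriented surfaces: an involution $k$ of $G$ with $k^*H=-H$, and a Jandl structure on $\gerbe$. They constructed the corresponding holonomy and showed that Jandl structures, when there are any, form a torsor over the flat equivariant line bundles.

Two questions were left open. The first is for which triples $(G,\gerbe,k)$ a Jandl structure exists. The second, which \cite{SSW} singles out as the most important, is whether the resulting amplitudes obey the chiral Ward identities that characterize conformal blocks on the complex double $\double$ of the worldsheet.

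The most complete answer to the first question is due to Gaw\c{e}dzki, Suszek and Waldorf \cite{GSW1,GSW2}. They treat simple groups and the twisted inversions $g\mapsto\zeta g^{-1}$ with $\zeta$ central, by solving a problem in finite group cohomology separately for each Cartan type. Hekmati, Murray, Szabo and Vozzo \cite{HMSV1,HMSV2} study the closely related Real bundle gerbes. They obtain exact sequences for general manifolds and existence results for 2-connected ones, such as simply connected groups. These works do not settle the question for general non-simple groups, nor for involutions of non-simply connected groups that involve outer automorphisms.

Concerning the second question, the algebraic construction of \cite{FRS} produces unoriented correlators as conformal blocks from the outset. In the Lagrangian theory, Ward identities come from the Polyakov-Wiegmann formula \cite{PW,Wit}. This formula is known on oriented surfaces for non-simply connected simple groups \cite{FGK,GW}, and the double of a surface with boundary is treated in \cite{Gaw}. We are not aware of a version for unorientable surfaces.

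\medskip

In this article we answer the first question for all compact connected groups and all isometric involutions, and we prove the missing formula in the same generality.

To state the classification, let $\Lambda$ be the cocharacter lattice of a maximal torus, so that $\pi_1(G)$ is a quotient of $\Lambda$. The gerbe is described by a bihomomorphism $\Xi$ on $\pi_1(G)$ of the kind introduced by Kreuzer and Schellekens \cite{KS}. Up to a translation, every involution in question has the form $k(g)=\exp(\xi)\,g^\tau$. Here $\exp(\xi)$ is central, and $g^\tau$ is the transpose of $g$ twisted by a diagram involution $\tau$. We show that a Jandl structure exists if and only if
\begin{align*}
\Xi(\tau\lambda,\tau\mu)&=\Xi(\mu,\lambda) &&\text{for all }\lambda,\mu\in\Lambda,\\
\Xi(\xi+\tau\xi,\lambda)&=\e^{-2\pi\im\ip{\xi}{\lambda}} &&\text{for all }\lambda\in\Lambda\text{ with }\tau\lambda=\lambda.
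\end{align*}
The proof has no case distinctions. Its main step is to choose a torus on which $k$ \emph{preserves} a Weyl chamber, because such a torus detects the whole obstruction.

For twisted inversions we also compute the signs of the orientifold planes and show that they determine the Jandl structure. The outcome has the same form as the rules for Klein bottle currents and crosscap signs that were inferred in \cite{FHSSW} from one-loop consistency. Other involutions give new models. In particular, every WZW model on a simple group extends to unoriented surfaces, although for $PSO(8m)$ at odd level no twisted inversion achieves this.

\medskip

A map $h:\double\to G$ acts on the fields of the unoriented model by $\phi\mapsto h\phi h^\dagger$, where $h^\dagger$ is the twisted transpose of $h$ on the opposite sheet. Our Polyakov-Wiegmann formula reads
\begin{equation*}
\hol_\jandl(h\phi h^\dagger)=\Xi(h,\phi)\,q(h)\,\hol(h)\,\e^{\pi\im I(\phi,\,h^{-1}\dd h)}\,\hol_\jandl(\phi).
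\end{equation*}
Here $\hol(h)$ is the oriented holonomy around $\double$, the functional $I$ is an explicit integral, and $q$ is a quadratic function on $\mathrm{H}^1(\double,\pi_1(G))$ built from $\Xi$. The chiral Ward identities for the integrand of the path integral follow.

We do not construct the path integral measure. The step from the integrand to the integral therefore remains formal, as it does in the Lagrangian treatment of oriented surfaces. Surfaces with boundary are not considered.

\section{Existence of Jandl Structures}

\subsection{Gerbes, Jandl Structures and Holonomy}
\label{ss_setup}

We collect the results that we use without proof. As in \cite{SSW}, line bundles and gerbes are hermitian and carry connections, and isomorphisms preserve this structure. Let $M$ be a connected manifold. We write $\hol(f)$ for the holonomy of a gerbe $\gerbe$ around a map $f$ from a closed oriented surface to $M$.

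\begin{itemize}
\item[(G1)] A closed 3-form $H$ is the curvature of a gerbe if and only if its periods lie in $2\pi\Z$. The stable isomorphism classes of such gerbes form a torsor over $\mathrm{H}^2(M,U(1))=\mathrm{Hom}(\mathrm{H}_2(M),U(1))$, which acts by multiplying the holonomies. Under a homotopy, the holonomy changes by $\exp(\im\int H)$. See \cite{GR1}.
\item[(G2)] The equivalence classes of stable isomorphisms between two stably isomorphic gerbes form a torsor over the group $\mathrm{Hom}(\mathrm{H}_1(M),U(1))$ of flat line bundles \cite[Lemma 2]{SSW}. We write the action as $N.\iso$. An automorphism of a stable isomorphism descends to a locally constant function on $M$, so it is a number in $U(1)$.
\end{itemize}

Let $k$ be an involution of $M$, and let $\pi:Y\to M$ be the surjective submersion of $\gerbe$. A stable isomorphism $\iso=(A,\alpha):k^*\gerbe\to\gerbe^*$ has a line bundle $A$ over $Z=\{(y,y')\,|\,\pi(y)=k\pi(y')\}$. Its axioms are symmetric under the exchange $\tilde k$ of $y$ and $y'$. Hence $\iso^t:=(\tilde k^*A,\tilde k^*\alpha)$ is again a stable isomorphism $k^*\gerbe\to\gerbe^*$, and
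\begin{equation}
\label{transpose}
(N.\iso)^t=(k^*N).\iso^t .
\end{equation}

\begin{definition}[\cite{SSW}]
A Jandl structure on $\gerbe$ with involution $k$ is a stable isomorphism $\iso:k^*\gerbe\to\gerbe^*$ together with a morphism $\varphi:\iso^t\Rightarrow\iso$ such that $\varphi\circ\tilde k^*\varphi=\mathrm{id}$.
\end{definition}

\begin{itemize}
\item[(G3)] The set $\mathrm{Jdl}(\gerbe,k)$ of equivalence classes of Jandl structures is empty or a torsor over the group $\mathrm{Pic}_0^{\Z_2}(M)$ of flat equivariant line bundles \cite[Theorem 1]{SSW}. A stable isomorphism of gerbes induces a bijection between these sets \cite[Section 3.3]{Wal}.
\end{itemize}

Let $S$ be a surface with involution $\iota$, and let $f:S\to M$ satisfy $f\circ\iota=k\circ f$. Choose a trivialization of $f^*\gerbe$, with 2-form $\rho$. Combined with two copies of this trivialization, $A$ descends to a line bundle $\hat R$ over $S$ with
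\begin{equation}
\label{curvR}
\mathrm{curv}(\hat R)=\rho+\iota^*\rho .
\end{equation}
This is the construction of \cite[Section 3.2]{SSW}, which up to this point uses no special property of $\iota$. Replacing $\iso$ by $\iso^t$ replaces $\hat R$ by $\iota^*\hat R$. Replacing $\iso$ by $N.\iso$ replaces $\hat R$ by $f^*N\otimes\hat R$. A Jandl structure makes $\hat R$ equivariant.

Now let $\Sigma$ be a closed connected surface, $\double$ its orientation covering, and $\sigma$ the deck transformation. A \emph{field} is a smooth map $\phi:\double\to M$ with $\phi\circ\sigma=k\circ\phi$. In this case $\hat R$ descends to a line bundle $Q$ over $\Sigma$.

\begin{itemize}
\item[(G4)] Let $F\subset\double$ be a fundamental domain, that is, a subsurface with $F\cup\sigma F=\double$ and $F\cap\sigma F=\partial F$. Then
\begin{equation*}
\hol_\jandl(\phi):=\exp\Big(\im\int_F\rho\Big)\cdot\hol_Q(\partial F/\sigma)^{-1}
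\end{equation*}
is independent of $F$ and of the trivialization \cite[Theorem 2]{SSW}.
\end{itemize}

\subsection{The Obstruction as a Holonomy}

Assume that a stable isomorphism $\iso:k^*\gerbe\to\gerbe^*$ exists. By (G2) there is a unique flat line bundle $N$ with $\iso^t\cong N.\iso$. Restricting its holonomy to the $k$-invariant homology classes gives a character
\begin{equation*}
\varepsilon:\mathrm{H}_1(M)^k\longrightarrow U(1).
\end{equation*}
The next lemma is the obstruction theory of \cite[Section 2]{GSW1} in the special case of the group $\Z_2$. We give a direct proof.

\begin{lemma}
\label{l_obstruction}
The character $\varepsilon$ does not depend on $\iso$. A Jandl structure exists if and only if $\varepsilon=1$.
\end{lemma}

\begin{proof}
By (\ref{transpose}), replacing $\iso$ by $L.\iso$ replaces $N$ by $N\otimes k^*L\otimes L^*$. This does not change the holonomy on invariant classes. If $\iso$ belongs to a Jandl structure, then $N$ is trivial.

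Conversely, let $\varepsilon=1$. Then the holonomy of $N$ factors through the image of $1-k_*$ in $\mathrm{H}_1(M)$. Since $U(1)$ is divisible, the resulting character of this image extends to $\mathrm{H}_1(M)$. So $N\cong L\otimes k^*L^*$ for a flat line bundle $L$. After replacing $\iso$ by $L.\iso$ there is a morphism $\varphi:\iso^t\Rightarrow\iso$. By (G2), $\varphi\circ\tilde k^*\varphi$ is a constant. Dividing $\varphi$ by a square root of this constant yields a Jandl structure.
\end{proof}

The following formula computes $\varepsilon$ without reference to $\iso$.

\begin{lemma}
\label{l_torus}
Let $f:\R^2/\Z^2\to M$ satisfy $f(t_1+\frac12,t_2)=k(f(t_1,t_2))$. Then the class $z$ of the loop $f(0,\cdot)$ is $k$-invariant, and $\varepsilon(z)=\hol(f)$.
\end{lemma}

\begin{proof}
The cylinder $C=[0,\frac12]\times\R/\Z$ is a homotopy from the loop to its image under $k$. Let $\iota$ be the shift by $(\frac12,0)$. We have $f^*N\cong\iota^*\hat R\otimes\hat R^*$, so $\varepsilon(z)$ is the holonomy of $\hat R$ around $\partial C$. By Stokes' theorem and (\ref{curvR}), this is
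\begin{equation*}
\exp\Big(\im\int_C\rho+\iota^*\rho\Big)=\exp\Big(\im\int_{\R^2/\Z^2}\rho\Big)=\hol(f).\qedhere
\end{equation*}
\end{proof}

\section{Jandl Structures on compact Lie Groups}

\subsection{Gerbes and Bihomomorphisms}

From now on $G$ is a compact connected Lie group with an $\Ad$-invariant scalar product $\ip{-}{-}$ on its Lie algebra $\lieg$. Let $\theta$ and $\bar\theta$ be the left and right invariant Maurer-Cartan forms, and put
\begin{equation*}
H:=-\frac{\pi}{6}\,\langle\theta\wedge[\theta\wedge\theta]\rangle .
\end{equation*}
The levels are contained in the scalar product. For $SU(N)$ at level $\ell$ one has $\ip XY=-\frac{\ell}{4\pi^2}\mathrm{tr}(XY)$ and $H=\frac{\ell}{12\pi}\mathrm{tr}(\theta^3)$. For the multiplication $m:G\times G\to G$, the Maurer-Cartan equations give
\begin{equation}
\label{multH}
m^*H=p_1^*H+p_2^*H+\pi\,\dd\langle p_1^*\theta\wedge p_2^*\bar\theta\rangle .
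\end{equation}

Fix a maximal torus $T$ with Lie algebra $\liet$, and a system of simple roots. Let $\Lambda\subset\liet$ be the kernel of $\exp$ and $Q^\vee\subset\Lambda$ the coroot lattice. Then
\begin{equation*}
\Pi:=\Lambda/Q^\vee=\pi_1(G)=\mathrm{H}_1(G).
\end{equation*}
We use the same letter for an element of $\Lambda$ and its class in $\Pi$. Roots $\alpha$ are normalized such that $\exp X$ acts on the root space by $\e^{2\pi\im\alpha(X)}$. Invariance under the Weyl group gives
\begin{equation}
\label{coroot}
\ip{X}{\alpha^\vee}=\ell_\alpha\,\alpha(X),\qquad \ell_\alpha:=\tfrac12\ip{\alpha^\vee}{\alpha^\vee}.
\end{equation}

Let $S$ be a closed oriented surface. Since $\pi_2(G)=0$, maps $f:S\to G$ are classified up to homotopy by classes $[f]\in\mathrm{H}^1(S,\Pi)=\mathrm{H}^1(S,\Z)\otimes\Pi$, and $[fg]=[f]+[g]$. In particular, every such map is homotopic to a map into $T$. Hence $\mathrm{H}_2(T)=\bigwedge^2\Lambda$ surjects onto $\mathrm{H}_2(G)$.

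Let $\gerbe$ be a gerbe with curvature $H$. Its restriction to $T$ is flat. The holonomy around $(t_1,t_2)\mapsto\exp(t_1\lambda+t_2\mu)$ is therefore an alternating bihomomorphism $\beta(\lambda,\mu)$ on $\Lambda$. Define
\begin{equation}
\label{defXi}
\Xi(\lambda,\mu):=\beta(\lambda,\mu)\,\e^{-\pi\im\ip\lambda\mu}.
\end{equation}
We extend $\Xi$ to cohomology classes by $\Xi(x\otimes\lambda,y\otimes\mu):=\Xi(\lambda,\mu)^{x\cdot y}$, where $x\cdot y$ is the intersection number, and abbreviate $\Xi(f,g):=\Xi([f],[g])$. For $\lieg$-valued 1-forms we use the antisymmetric pairing
\begin{equation*}
(a,b):=\int_S\langle a\wedge b\rangle .
\end{equation*}

For simple groups, the content of the next lemma is due to \cite{FGK,GR2,GW}; its algebraic counterpart is \cite{KS}. We need it for all $G$.

\begin{lemma}
\label{l_gerbes}
The assignment $\gerbe\mapsto\Xi$ is a bijection from the stable isomorphism classes of gerbes with curvature $H$ to the bihomomorphisms $\Xi:\Pi\times\Pi\to U(1)$ with
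\begin{equation}
\label{diagonal}
\Xi(\lambda,\lambda)=\e^{-\pi\im\ip\lambda\lambda}\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
For all maps $f,g:S\to G$,
\begin{equation}
\label{PW}
\hol(fg)=\Xi(f,g)\,\hol(f)\,\hol(g)\,\e^{\pi\im(f^*\theta,\,g^*\bar\theta)}.
\end{equation}
\end{lemma}

\begin{proof}
(a) By (\ref{multH}) and (G1), the number
\begin{equation*}
\hol(fg)\,\hol(f)^{-1}\,\hol(g)^{-1}\,\e^{-\pi\im(f^*\theta,\,g^*\bar\theta)}
\end{equation*}
depends only on $[f]$ and $[g]$. So let $f$ and $g$ take values in $T$, with periods $\lambda_i,\lambda_i'$ and $\mu_i,\mu_i'$ on a symplectic basis of $\mathrm{H}_1(S)$. Then $\hol(f)=\prod_i\beta(\lambda_i,\lambda'_i)$, and similarly for $g$ and $fg$. The number above becomes $\prod_i\Xi(\lambda_i,\mu_i')\,\Xi(\lambda_i',\mu_i)^{-1}$. For $f=\exp(t_1\lambda)$ and $g=\exp(t_2\mu)$ it is $\Xi(\lambda,\mu)$, so $\Xi$ descends to $\Pi\times\Pi$. This proves (\ref{PW}). Equation (\ref{diagonal}) holds because $\beta$ is alternating.

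(b) The assignment is injective by (G1), since $\mathrm{H}_2(T)$ surjects onto $\mathrm{H}_2(G)$.

(c) Let $\Xi$ satisfy (\ref{diagonal}), and define a character $\beta$ of $\mathrm{H}_2(T)$ by (\ref{defXi}). As $H$ vanishes on $T$, it can be integrated over classes $C\in\mathrm{H}_3(G,T)$. We claim that
\begin{equation}
\label{relative}
\exp\Big(\im\int_CH\Big)=\beta(\partial C).
\end{equation}
The Bruhat cells of $G/T$ have even dimension, and there is a single 0-cell. Hence $\mathrm{H}_3(G,T)$ is generated by the cycles $(y,t)\mapsto D(y)\exp(t\lambda)$, where $\lambda\in\Lambda$ and $D:(D^2,S^1)\to(G,T)$ lifts a 2-cell. The boundary of $D$ has a class $\gamma\in Q^\vee$, and the boundary of the cycle is $\gamma\wedge\lambda$. By (\ref{multH}) and Stokes' theorem, the integral of $H$ over the cycle is $\pi\ip\gamma\lambda$. Since $\Xi(\gamma,\lambda)=1$, this proves (\ref{relative}).

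Applied to absolute cycles, (\ref{relative}) shows that a gerbe with curvature $H$ exists. Its bihomomorphism differs from $\Xi$ by a character of $\bigwedge^2\Pi=\mathrm{H}_2(B\Pi)$. Pulling this character back along $G\to B\Pi$ and acting as in (G1), we obtain a gerbe with bihomomorphism $\Xi$.
\end{proof}

We note two consequences. Taking $f$ or $g$ constant in (\ref{PW}) shows that the holonomy is invariant under translations, so $\gerbe$ is bi-invariant. Taking $\lambda=\alpha^\vee$ in (\ref{diagonal}) shows that all $\ell_\alpha$ are integers.

\subsection{A normal Form for Parities}

\begin{definition}
A parity is an isometry $k$ of $G$ with $k^2=\mathrm{id}$ and $k^*H=-H$. A diagram automorphism is a linear isometry $\tau$ of $\liet$ that preserves $\Lambda$ and permutes the simple coroots. We call it a diagram involution if $\tau^2=1$.
\end{definition}

Every parity transformation map in the sense of \cite{SSW} is a parity. Choose Chevalley generators $E_i,F_i$ adapted to the compact real form. A diagram automorphism $\tau$ extends to a unique anti-automorphism $g\mapsto g^\tau$ of $G$ whose differential is $\tau$ on $\liet$ and sends $E_i$ to $F_{\tau i}$ and $F_i$ to $E_{\tau i}$. This extension is isometric. Every isometric anti-automorphism of $G$ is of the form $g\mapsto b\,g^\tau b^{-1}$ for a unique $\tau$. These statements are the usual description of $\mathrm{Aut}(G)$ by pinnings \cite[\S 4]{Bou}, composed with the Chevalley involution and the inversion. For $G=U(N)$ and $\tau=1$, the element $g^\tau$ is the transposed matrix.

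\begin{lemma}
\label{l_normal}
Every parity is conjugate by a right translation to a map
\begin{equation}
\label{normal}
k(g)=\zeta\,g^\tau ,
\end{equation}
where $\tau$ is a diagram involution and $\zeta$ is central with $\zeta^\tau=\zeta^{-1}$. Conversely, all these maps are parities.
\end{lemma}

\begin{proof}
Let $k$ be a parity and $a=k(1)$. The isometry $f(g)=(a^{-1}k(g))^{-1}$ fixes $1$ and preserves $H$. Its differential at $1$ preserves $\ip XY$ and $\ip X{[Y,Z]}$, so it is a Lie algebra automorphism. It integrates to an isometric automorphism of the universal cover. An isometry of a connected manifold is determined by its value and differential at one point, so this automorphism is a lift of $f$. Thus $f$ is an automorphism, and $k(g)=ab\,g^\tau b^{-1}$ for some $b$ and $\tau$.

The conjugate involution $g\mapsto k(gb^{-1})b$ has the form $\zeta g^\tau$ with $\zeta\in G$. Its square is $g\mapsto\zeta(g^\tau)^\tau\zeta^\tau$. Setting $g=1$ gives $\zeta^\tau=\zeta^{-1}$. Then $g\mapsto(g^\tau)^\tau$ is inner and preserves the pinning, so it is the identity. Hence $\tau^2=1$ and $\zeta$ is central. The converse is immediate.
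\end{proof}

Since $\gerbe$ is bi-invariant, (G3) shows that it suffices to treat the parities (\ref{normal}).

\subsection{Classification of Jandl Structures}

Write $\Lambda^\tau$ for the lattice of $\tau$-fixed vectors. The next lemma reduces the obstruction to a torus.

\begin{lemma}
\label{l_abelian}
Let $k$ be an involution of $G$ such that $k^*\gerbe$ and $\gerbe^*$ are stably isomorphic. Suppose that
\begin{equation*}
k(\exp(X)\,n)=\exp(\tau X+v)\,n\qquad\text{for all }X\in\liet,
\end{equation*}
with a diagram involution $\tau$, a vector $v\in\liet$ and an element $n\in G$. Then every $k$-invariant class in $\Pi$ has a representative $\lambda\in\Lambda^\tau$, and
\begin{equation*}
\varepsilon(\lambda)=\beta(v+\tau v,\lambda).
\end{equation*}
\end{lemma}

\begin{proof}
The map $k$ acts on $\Pi$ by $\tau$. Let $\mu\in\Lambda$ represent an invariant class. Then $\gamma:=\mu-\tau\mu$ lies in $Q^\vee$ and satisfies $\tau\gamma=-\gamma$. Expand $\gamma$ in simple coroots. Those fixed by $\tau$ have coefficient zero, and those exchanged by $\tau$ have opposite coefficients. Hence $\gamma=\gamma'-\tau\gamma'$ with $\gamma'\in Q^\vee$, and $\lambda:=\mu-\gamma'$ lies in $\Lambda^\tau$.

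From $k^2=\mathrm{id}$ we get $v+\tau v\in\Lambda$. The function
\begin{equation*}
X(t_1,t_2):=\tfrac14(v-\tau v)+t_1(v+\tau v)+t_2\lambda
\end{equation*}
satisfies $\tau X(t_1,t_2)+v=X(t_1+\frac12,t_2)$. So Lemma \ref{l_torus} applies to $f=\exp(X)\,n$. By translation invariance, $\hol(f)=\beta(v+\tau v,\lambda)$.
\end{proof}

\begin{theorem}
\label{t_class}
Let $G$ be a compact connected Lie group and $\gerbe$ a gerbe with curvature $H$ and bihomomorphism $\Xi$. Let $k(g)=\zeta g^\tau$ be a parity as in (\ref{normal}). Choose $\xi\in\liet$ with $\exp\xi=\zeta$ and put $\delta:=\xi+\tau\xi\in\Lambda$. Then $\gerbe$ admits a Jandl structure with involution $k$ if and only if
\begin{itemize}
\item[(i)] $\Xi(\tau\lambda,\tau\mu)=\Xi(\mu,\lambda)$ for all $\lambda,\mu\in\Lambda$, and
\item[(ii)] $\Xi(\delta,\lambda)=\e^{-2\pi\im\ip\xi\lambda}$ for all $\lambda\in\Lambda^\tau$.
\end{itemize}
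In this case $\mathrm{Jdl}(\gerbe,k)$ is a torsor over the group
\begin{equation}
\label{pic}
\big\{(\chi,c)\in\mathrm{Hom}(\Pi,U(1))\times U(1)\;\big|\;\chi\circ\tau=\chi,\;c^2=\chi(\delta)\big\}.
\end{equation}
For semisimple $G$, this group has $2\,|\Pi^\tau|$ elements.
\end{theorem}

\begin{proof}
(a) The gerbes $k^*\gerbe$ and $\gerbe^*$ have the same curvature. Their holonomies around the tori $\exp(t_1\lambda+t_2\mu)$ are $\beta(\tau\lambda,\tau\mu)$ and $\beta(\mu,\lambda)$. These tori generate $\mathrm{H}_2(G)$, and $\tau$ is an isometry. By (G1), the two gerbes are stably isomorphic if and only if (i) holds.

(b) Assume (i). Lemma \ref{l_abelian} applies with $n=1$ and $v=\xi$. By Lemma \ref{l_obstruction}, a Jandl structure exists if and only if $\beta(\delta,\lambda)=1$ for all $\lambda\in\Lambda^\tau$. For such $\lambda$ we have $\ip\delta\lambda=2\ip\xi\lambda$, so this is (ii).

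(c) Let $\tilde G$ be the universal cover, with exponential map $\widetilde{\exp}$. The map $\kappa(g)=\widetilde{\exp}(\xi)\,g^\tau$ lifts $k$. The group $\Gamma$ of all lifts of $\mathrm{id}$ and $k$ is generated by $\Pi$ and $\kappa$, with relations $\kappa\lambda\kappa^{-1}=\tau\lambda$ and $\kappa^2=\delta$. Flat equivariant line bundles over $G$ are flat $\Gamma$-equivariant line bundles over $\tilde G$, hence characters of $\Gamma$. With $c$ the value on $\kappa$, these are the pairs (\ref{pic}), and (G3) applies. For finite $\Pi$, the number of invariant characters is $|\Pi/(1-\tau)\Pi|=|\Pi^\tau|$.
\end{proof}

Lemma \ref{l_gerbes}, Lemma \ref{l_normal} and Theorem \ref{t_class} together list all unoriented WZW models on $G$ in terms of lattice data.

\subsection{Twisted Inversions and Crosscap Signs}

We now turn to the parities $k(g)=\zeta g^{-1}$, where $\zeta=\exp\xi$ is central. For them we can replace the torsor by an explicit parametrization.

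Let $p$ be a fixed point of $k$. The holonomy of the constant field $p$ on $\R P^2$ is a sign. By (G4) with $\rho=0$, it is the sign by which the equivariant structure acts on $\hat R$ over $p$. It is locally constant on the fixed point set. Every fixed point is conjugate to a point $\exp(\nu/2)$ with $\nu\in\xi+\Lambda$. We denote the sign at this point by $s_\jandl(\nu)$.

\begin{theorem}
\label{t_inversion}
A Jandl structure on $\gerbe$ with involution $k(g)=\zeta g^{-1}$ exists if and only if $\Xi$ is symmetric and
\begin{equation}
\label{local}
\ip\xi\lambda\in\Z\qquad\text{for all }\lambda\in\Lambda\text{ with }2\lambda\in Q^\vee .
\end{equation}
In this case $\jandl\mapsto s_\jandl$ is a bijection from $\mathrm{Jdl}(\gerbe,k)$ to the set of functions $s:\xi+\Lambda\to\{\pm1\}$ with
\begin{align}
s(\nu)\,s(\nu+\lambda)\,s(\nu+\mu)\,s(\nu+\lambda+\mu)&=\beta(\lambda,\mu), \label{sign1}\\
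s(\nu)\,s(\nu+\gamma)&=(-1)^{\ip\nu\gamma+\frac12\ip\gamma\gamma} \label{sign2}
\end{align}
for all $\nu\in\xi+\Lambda$, $\lambda,\mu\in\Lambda$ and $\gamma\in Q^\vee$.
\end{theorem}

\begin{proof}
(a) As in the proof of Theorem \ref{t_class}, $k^*\gerbe$ and $\gerbe^*$ are stably isomorphic if and only if $\beta(-\lambda,-\mu)=\beta(\mu,\lambda)$. This says that $\Xi$ is symmetric. Assume that it is.

The longest element $w_0$ of the Weyl group is a product of reflections in pairwise strongly orthogonal roots $\alpha_1,\dots,\alpha_r$ \cite{Kos}. The corresponding rank one subgroups commute. So $w_0$ has a representative $n$ with $n^2=\exp(\gamma/2)$, where $\gamma=\sum_i\alpha_i^\vee$. The hypothesis of Lemma \ref{l_abelian} now holds with $\tau=-w_0$ and $v=\xi-\gamma/2$. For every $X\in\liet$ we have
\begin{equation*}
X+\tau X=\sum_i\alpha_i(X)\,\alpha_i^\vee .
\end{equation*}
Since $\zeta$ is central, the $\alpha_i(\xi)$ are integers, so $v+\tau v\in Q^\vee$. For $\lambda\in\Lambda^\tau$, equation (\ref{defXi}) then gives
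\begin{equation*}
\varepsilon(\lambda)=\e^{\pi\im\ip{v+\tau v}{\lambda}}=\e^{2\pi\im\ip\xi\lambda}\,\e^{-\pi\im\ip\gamma\lambda}.
\end{equation*}
Put $m_i=\alpha_i(\lambda)\in\Z$, so that $2\lambda=\sum_im_i\alpha_i^\vee$. By (\ref{coroot}),
\begin{equation*}
\ip\gamma\lambda=\sum_im_i\ell_{\alpha_i}\equiv\sum_im_i^2\ell_{\alpha_i}=2\ip\lambda\lambda\pmod 2 .
\end{equation*}
The right-hand side is even, because $\e^{-2\pi\im\ip\lambda\lambda}=\Xi(2\lambda,\lambda)=1$. Hence $\varepsilon(\lambda)=\e^{2\pi\im\ip\xi\lambda}$. By (\ref{coroot}), this expression depends only on the class of $\lambda$ in $\Pi$. The $k$-invariant classes are those with $2\lambda\in Q^\vee$, and Lemma \ref{l_obstruction} gives (\ref{local}).

(b) Let $S$ be a closed oriented surface with an orientation-preserving involution whose fixed points are isolated, and let $f:S\to G$ be equivariant. Then $\hol(f)$ is the product of the signs at the fixed points; compare \cite{BS,HMSV2}. Indeed, (\ref{curvR}) gives $\hol(f)=(-1)^{\deg\hat R}$. Twisting $\hat R$ by the divisor of the fixed points with sign $-1$ makes all signs trivial. The twisted bundle descends to the quotient surface, so its degree is even.

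Applied to $\exp(\nu/2+t_1\lambda+t_2\mu)$, with the involution $t\mapsto-t$, this proves (\ref{sign1}).

If (\ref{sign2}) holds for $\gamma$ and $\gamma'$ and all $\nu$, it holds for $\gamma+\gamma'$. So let $\gamma=\alpha^\vee$. The right-hand side is then $(-1)^{\ell_\alpha(\alpha(\nu)+1)}$. If $\alpha(\nu)$ is odd, the reflection in $\alpha$ maps $p=\exp(\nu/2)$ to $\exp((\nu+\gamma)/2)$. The conjugacy class of $p$ is connected and consists of fixed points, so the two signs agree.

If $\alpha(\nu)$ is even, $p$ commutes with the image of the homomorphism $i_\alpha:SU(2)\to G$. Then $g\mapsto p\,i_\alpha(g)$ intertwines the inversion with $k$. Restrict this map to a great 2-sphere through $\pm1$, on which the inversion is a half turn. The sphere bounds one half of $SU(2)$, and $H$ has integral $\pm2\pi\ell_\alpha$ over $SU(2)$. The product of the two signs is therefore $(-1)^{\ell_\alpha}$.

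(c) The quotient of two solutions of (\ref{sign1}) and (\ref{sign2}) has the form $\xi+\lambda\mapsto c\,\chi(\lambda)$, with $c=\pm1$ and $\chi\in\mathrm{Hom}(\Pi,\pm1)$. So the solutions form a torsor over these pairs. The lift $\kappa(g)=\widetilde{\exp}(\xi)g^{-1}$ is an involution and inverts $\Pi$. As in the proof of Theorem \ref{t_class}, the same pairs thus form $\mathrm{Pic}_0^{\Z_2}(G)$. The point $\widetilde{\exp}((\xi+\lambda)/2)$ is fixed by $\lambda\kappa$, so $(\chi,c)$ multiplies $s_\jandl(\xi+\lambda)$ by $c\,\chi(\lambda)$. Hence $\jandl\mapsto s_\jandl$ is a map of torsors, and so it is bijective.
\end{proof}

To compare with the algebraic approach, write
\begin{equation*}
s(\xi+\lambda)=s(\xi)\,\e^{\pi\im(\ip\xi\lambda+\frac12\ip\lambda\lambda)}\,b(\lambda).
\end{equation*}
Then (\ref{sign2}) says that $b$ is a function on $\Pi$, and (\ref{sign1}) says that $b(\lambda+\mu)=b(\lambda)b(\mu)\,\Xi(\lambda,\mu)$. These relations and (\ref{local}) are the geometric counterparts of equations (23), (18) and (20) of \cite{FHSSW}, with $\zeta$ in the role of the Klein bottle current.

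\section{Ward Identities on the complex Double}

In this section $\jandl$ is a Jandl structure on $\gerbe$ with involution $k(g)=\zeta g^\tau$ as in (\ref{normal}). All statements and proofs also apply to twisted inversions as they stand, if one reads $g^\tau=g^{-1}$ and $\tau=-1$.

\subsection{Locality of unoriented Holonomy}

A change of the field in a region that is disjoint from its mirror image can be measured by oriented holonomy.

\begin{lemma}
\label{l_local}
Let $C\subset\double$ be compact with $C\cap\sigma C=\emptyset$, and let $\phi,\phi'$ be fields that agree outside $C\cup\sigma C$. Let $\psi:\double\to G$ be equal to $\phi$ outside $C$ and equal to $\phi'$ outside $\sigma C$. Then
\begin{equation*}
\frac{\hol_\jandl(\phi')}{\hol_\jandl(\phi)}=\frac{\hol(\psi)}{\hol(\phi)} .
\end{equation*}
\end{lemma}

\begin{proof}
Choose a smooth real function $f$ on $\double$ with $f\circ\sigma=-f$ and $f>0$ on $C$. Such odd functions are sections of a real line bundle over $\Sigma$, so after a small perturbation $0$ is a regular value. Then $F=\{f\geq0\}$ is a fundamental domain. For a small regular value $r>0$, the subsurface $B=\{f\leq r\}$ is disjoint from $C$. We have $\psi=\phi$ on $B\supset\sigma F$ and $\psi=\phi'$ on $\sigma B\supset F$.

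A trivialization of a gerbe over a compact subsurface extends to $\double$. This is because it differs from a global trivialization by a line bundle, and line bundles with connection extend from compact subsurfaces. Choose a trivialization of $\psi^*\gerbe$, with 2-form $\rho_\psi$. Extend its restriction to $B$ to a trivialization of $\phi^*\gerbe$, with 2-form $\rho$. Extend its restriction to $\sigma B$ to a trivialization of $\phi'^*\gerbe$, with 2-form $\rho'$.

Near $\partial F$ the two fields and their trivializations agree. The boundary terms in (G4) therefore cancel in the quotient. What remains is the exponential of $\im$ times
\begin{equation*}
\int_F\rho'-\rho=\int_F\rho_\psi-\rho=\int_{\double}\rho_\psi-\rho .\qedhere
\end{equation*}
\end{proof}

\subsection{Gauge Transformations on the Double}

For a map $h:\double\to G$ and a $\lieg$-valued form $a$, put $h^\dagger:=(h\circ\sigma)^\tau$ and $a^\dagger:=(\sigma^*a)^\tau$. Fields are the maps with $\phi^\dagger=\zeta^{-1}\phi$. The gauge group $C^\infty(\double,G)$ acts on them by
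\begin{equation*}
h\cdot\phi:=h\,\phi\,h^\dagger .
\end{equation*}
On $\mathrm{H}^1(\double,\Pi)$, the operation $\dagger$ induces $(x\otimes\lambda)^\dagger=\sigma^*x\otimes\tau\lambda$.

\begin{lemma}
\label{l_generators}
\
\begin{itemize}
\item[(i)] The form $x\cdot\sigma^*y$ on $\mathrm{H}^1(\double,\Z)$ is symmetric and even. There is a unique function $q:\mathrm{H}^1(\double,\Pi)\to U(1)$ with
\begin{equation}
\label{defq}
q(a+b)=q(a)\,q(b)\,\Xi(a,b^\dagger),\qquad q(x\otimes\lambda)=\Xi(\lambda,\tau\lambda)^{\frac12x\cdot\sigma^*x}.
\end{equation}
\item[(ii)] The gauge group is generated by maps $h$ with $q([h])=1$ whose support $C$ satisfies $C\cap\sigma C=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We first show that $\mathrm{H}_1(\double)$ has a basis of simple closed curves, each disjoint from its image under $\sigma$. This is clear if $\Sigma$ is orientable. Otherwise $\Sigma$ is a sphere with $n$ crosscaps, and $\double$ has genus $n-1$. For $i<n$, let $a_i$ be a curve encircling the $i$-th crosscap. Let $b_i$ be a simple closed curve that passes once through the $i$-th and once through the $n$-th crosscap and stays away from the others.

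These curves are two-sided. So they have lifts $\hat a_i,\hat b_i$ that are disjoint from their images under $\sigma$. The curve $\hat a_i$ is homotopic to the preimage of the core of the $i$-th crosscap. Hence $\hat a_i\cdot\hat a_j=0$ and $\hat a_i\cdot\hat b_j=\pm\delta_{ij}$. The intersection matrix of these $2(n-1)$ curves is unimodular, so they form a basis. Let $x_1,x_2,\dots$ be their Poincar\'e duals.

(b) The matrix $m_{ij}=x_i\cdot\sigma^*x_j$ is symmetric because $\sigma$ reverses the orientation. By (a) its diagonal vanishes, so the form is even. By condition (i) of Theorem \ref{t_class}, $\Xi(\lambda,\tau\mu)$ is symmetric in $\lambda$ and $\mu$. It follows that
\begin{equation*}
q\Big(\sum_ix_i\otimes\lambda_i\Big):=\prod_{i<j}\Xi(\lambda_i,\tau\lambda_j)^{m_{ij}}
\end{equation*}
satisfies (\ref{defq}). Uniqueness holds because the classes $x\otimes\lambda$ generate.

(c) Represent $x_i$ by a map $f_i:\double\to\R/\Z$ supported in a thin annulus around the corresponding curve. The maps $\exp(f_i\lambda)$ with $\lambda\in\Lambda$ have the properties in (ii), and their classes generate the group of components. The identity component is generated by maps $\exp X$ with $X:\double\to\lieg$. For a partition of unity $(\chi_j)$ by functions supported in small discs, we have $\exp X=\prod_j\exp(\chi_jX)$. These factors also have the properties in (ii).
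\end{proof}

We write $q(h)$ for $q([h])$.

\subsection{The unoriented Polyakov-Wiegmann Formula}

For a field $\phi$ put $j:=\phi^*\bar\theta$, and define an operator on $\lieg$-valued 1-forms by $Pa:=\Ad_\phi(a^\dagger)$. From $\phi^\dagger=\zeta^{-1}\phi$, and because $\sigma$ reverses the orientation, we get
\begin{equation}
\label{propP}
P^2=1,\qquad Pj=j,\qquad (Pa,Pb)=-(a,b).
\end{equation}
In particular, $(a,Pb)=(b,Pa)$. For a 1-form $A$ define
\begin{equation*}
I(\phi,A):=(A,j)+\tfrac12(A,PA).
\end{equation*}

Let $h$ be a gauge transformation, $u:=h^*\theta$ and ${}^hA:=\Ad_h(A-u)$. The form $j'$ and the operator $P'$ of the field $h\cdot\phi$ are given by
\begin{equation}
\label{transform}
j'=\Ad_h(j+u+Pu),\qquad P'\circ\Ad_h=\Ad_h\circ P .
\end{equation}
Hence $I(h\cdot\phi,{}^hA)=(A-u,\,j+u+Pu)+\frac12(A-u,\,PA-Pu)$. Expanding, with $(u,u)=0$ and $(u,PA)=(A,Pu)$, we obtain
\begin{equation}
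\label{transI}
I(h\cdot\phi,{}^hA)=I(\phi,A)-I(\phi,u)+(A,u).
\end{equation}

\begin{theorem}
\label{t_PW}
For every field $\phi$ and every smooth map $h:\double\to G$,
\begin{equation}
\label{unPW}
\frac{\hol_\jandl(h\cdot\phi)}{\hol_\jandl(\phi)}=\Xi(h,\phi)\,q(h)\,\hol(h)\,\e^{\pi\im I(\phi,\,h^*\theta)} .
\end{equation}
\end{theorem}

\begin{proof}
We show (a) that the maps $h$ for which (\ref{unPW}) holds for all $\phi$ form a subgroup, and (b) that this subgroup contains the generators of Lemma \ref{l_generators}.

(a) The left-hand side $L(h,\phi)$ satisfies the cocycle identity
\begin{equation*}
L(h_1h_2,\phi)=L(h_1,h_2\cdot\phi)\,L(h_2,\phi).
\end{equation*}
It suffices to prove the same for the right-hand side. Write it as the product of $c(h,\phi)=\Xi(h,\phi)\,q(h)$ and $E(h,\phi)=\hol(h)\,\e^{\pi\im I(\phi,h^*\theta)}$.

Apply (\ref{transI}) to $h=h_2$ and $A=(h_1h_2)^*\theta$. Then ${}^hA=h_1^*\theta$ and $(A,u)=(h_1^*\theta,h_2^*\bar\theta)$. Together with (\ref{PW}), this gives
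\begin{equation*}
E(h_1h_2,\phi)=\Xi(h_1,h_2)\,E(h_1,h_2\cdot\phi)\,E(h_2,\phi).
\end{equation*}
On the other hand $[h_2\cdot\phi]=[h_2]+[\phi]+[h_2]^\dagger$, so (\ref{defq}) gives
\begin{equation*}
c(h_1h_2,\phi)=\Xi(h_1,h_2)^{-1}\,c(h_1,h_2\cdot\phi)\,c(h_2,\phi).
\end{equation*}
The product $cE$ therefore satisfies the cocycle identity.

(b) Let $h$ have support $C$ with $C\cap\sigma C=\emptyset$, and let $q(h)=1$. Lemma \ref{l_local} applies to $\phi'=h\cdot\phi$, with $\psi=h\phi$. By (\ref{PW}),
\begin{equation*}
L(h,\phi)=\frac{\hol(h\phi)}{\hol(\phi)}=\Xi(h,\phi)\,\hol(h)\,\e^{\pi\im(u,j)} .
\end{equation*}
The forms $u$ and $Pu$ have disjoint supports, so $(u,j)=I(\phi,u)$. This is (\ref{unPW}).
\end{proof}

\subsection{Chiral Ward Identities}

Let $\Sigma$ carry a conformal structure. Then $\double$ is a Riemann surface and $\sigma$ is antiholomorphic. The Hodge star acts by $-\im$ on $(1,0)$-forms and by $\im$ on $(0,1)$-forms. Put $\|a\|^2:=(a,\star a)$. We extend $P$ and the pairing complex linearly. A chiral gauge field is a form $A\in\Omega^{0,1}(\double,\lieg\otimes\C)$, and it transforms as ${}^hA=\Ad_h(A-u^{0,1})$.

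To include primary fields, choose points $p_1,\dots,p_n\in\double$ over distinct points of $\Sigma$, and representations $(V_a,\varrho_a)$ of $G$. Let $V_a^\tau$ be the dual space of $V_a$, on which $g$ acts by the transpose of $\varrho_a(g^\tau)$. A gauge transformation $h$ acts on $V:=\bigotimes_aV_a\otimes V_a^\tau$ through its values at the points $p_a$ and $\sigma(p_a)$.

We use the gauge-theoretic description of conformal blocks \cite{Wit,Gaw}. A block on $\double$ with these insertions is a holomorphic $V$-valued function $\Psi$ of $A$ that obeys the chiral Ward identity
\begin{equation}
\label{block}
\Psi({}^hA)=\Theta(h,A)\;h\,\Psi(A),\qquad \Theta(h,A):=\hol(h)\,\e^{\frac\pi2\|u\|^2+2\pi\im(A,u)},
\end{equation}
for all $h$ homotopic to the identity.

\begin{definition}
The amplitude of a field $\phi$ in the chiral gauge field $A$ is
\begin{equation*}
\mathcal{W}(\phi,A):=\e^{-\frac\pi4\|j\|^2+2\pi\im I(\phi,A)}\;\hol_\jandl(\phi)\;\bigotimes_a\varrho_a(\phi(p_a))\;\in V .
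\end{equation*}
\end{definition}

For $A=0$ and $n=0$ this is the unoriented amplitude of \cite{SSW}, with the kinetic term in its Euclidean form and conformal normalization.

\begin{theorem}
\label{t_Ward}
The amplitude is holomorphic in $A$, and for every $h:\double\to G$,
\begin{equation*}
\mathcal{W}(h\cdot\phi,{}^hA)=\Xi(h,\phi)\,q(h)\,\Theta(h,A)\;h\,\mathcal{W}(\phi,A).
\end{equation*}
If $h$ is homotopic to the identity, the factor $\Xi(h,\phi)\,q(h)$ equals $1$.
\end{theorem}

\begin{proof}
The functional $I(\phi,A)$ is a complex quadratic polynomial in $A$, which gives holomorphy. The insertions transform correctly because
\begin{equation*}
(h\cdot\phi)(p)=h(p)\,\phi(p)\,h(\sigma p)^\tau .
\end{equation*}
It remains to treat the scalar factor. As in \cite{Wit}, we compare it with a gauge invariant kinetic term.

Let $\mathbf{A}$ be the real 1-form with $(0,1)$-part $A$, and put $D:=j+\mathbf{A}+P\mathbf{A}$. The operator $P$ anticommutes with $\star$. With (\ref{propP}) this gives
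\begin{equation*}
\|D\|^2=\|j\|^2+2\|\mathbf{A}\|^2+4\big(\mathbf{A},\star(j+\tfrac12P\mathbf{A})\big).
\end{equation*}
For every 1-form $b$ we have
\begin{equation}
\label{chiral}
\big(\mathbf{A},(\im-\star)b\big)=2\im\,(A,b).
\end{equation}
Moreover $(A,P\mathbf{A})=(A,PA)$, since $P$ exchanges the two types. Hence
\begin{equation}
\label{exponent}
-\tfrac\pi4\|j\|^2+2\pi\im\,I(\phi,A)=-\tfrac\pi4\|D\|^2+\tfrac\pi2\|\mathbf{A}\|^2+\pi\im\,I(\phi,\mathbf{A}).
\end{equation}

Now apply $h$. By (\ref{transform}), $D$ becomes $\Ad_hD$, so $\|D\|^2$ is invariant. By (\ref{transI}) and (\ref{chiral}), the expression (\ref{exponent}) increases by
\begin{multline*}
\tfrac\pi2\|u\|^2-\pi(\mathbf{A},\star u)+\pi\im(\mathbf{A},u)-\pi\im\,I(\phi,u)\\
=\tfrac\pi2\|u\|^2+2\pi\im(A,u)-\pi\im\,I(\phi,u).
\end{multline*}
The last term cancels the exponential in Theorem \ref{t_PW}. The remaining factors are $\Xi(h,\phi)\,q(h)\,\Theta(h,A)$.
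\end{proof}

The formal Haar measure on the space of fields is invariant under $\phi\mapsto h\cdot\phi$. Integrating Theorem \ref{t_Ward} against it gives exactly (\ref{block}) for the correlator $\int\mathcal{W}(\phi,A)\,\mathrm{D}\phi$. This integration is the formal step mentioned in the introduction; none of our theorems depends on it.

\section{Examples of target Spaces}

In the following, $|\lambda|$ denotes the sum of the coordinates of $\lambda\in\Z^N$.

\subsection{Simple Lie Groups}

\begin{corollary}
Let $G$ be compact, connected and simple, and let $\gerbe$ be a gerbe with curvature $H$. Then $\gerbe$ admits a Jandl structure for every parity that is not conjugate by a translation to a twisted inversion. Moreover, $\gerbe$ always admits a Jandl structure for at least one parity.
\end{corollary}

\begin{proof}
If $\tau=-w_0$, then $g^\tau=bg^{-1}b^{-1}$ for some $b$, and the argument of Lemma \ref{l_normal} conjugates $k$ to a twisted inversion. Two cases remain.

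(a) The group is of type $A_n$ with $n\geq2$, $D_{2r+1}$ or $E_6$, and $\tau=1$. The coweight lattice modulo $Q^\vee$ is cyclic; let the coweight $\omega$ represent a generator. Since $\Pi$ is cyclic, $\Xi$ is symmetric, which is (i). Choose $\xi\in\Z\omega$. Then $\beta(2\xi,\lambda)=1$ for $\lambda\in\Lambda\cap\Z\omega$, because $\beta$ is alternating. For $\gamma\in Q^\vee$ we have $\beta(2\xi,\gamma)=\e^{2\pi\im\ip\xi\gamma}=1$. These vectors generate $\Lambda$, so (ii) holds.

(b) The group is of type $D_{2r}$ and $\tau$ exchanges two nodes. Choose standard coordinates with $\ip{e_i}{e_j}=\ell\delta_{ij}$ in which $\tau$ changes the sign of the last coordinate. The $\tau$-stable lattices give $Spin(4r)$, $SO(4r)$ and $PSO(4r)$.

For $Spin(4r)$ we have $\Xi=1$, and (ii) follows from (\ref{coroot}). For $SO(4r)$ we have $\Xi(\lambda,\mu)=(-1)^{\ell|\lambda||\mu|}$, which satisfies (i). Condition (ii) is trivial for $\zeta=1$. For $\zeta=-1$ take $\xi=(\frac12,\dots,\frac12)$. Then $|\delta|=2r-1$, and both sides of (ii) equal $(-1)^{\ell|\lambda|}$. For $PSO(4r)$ we can take $\xi=0$, so (ii) is trivial. The group $\Pi$ is generated by $z=(\frac12,\dots,\frac12)$ and $\tau z$. Condition (i) reduces to $\Xi(\tau z,\tau z)=\Xi(z,z)$, which follows from (\ref{diagonal}).

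For the last statement, take $\tau=1$ and $\zeta=1$ if $\Pi$ is cyclic. Otherwise $G=PSO(4r)$, and (b) applies.
\end{proof}

For $PSO(4r)$ with $r$ even, Lemma \ref{l_gerbes} provides two gerbes at every level $\ell$. The values of $\Xi$ are signs, and (\ref{diagonal}) gives $\Xi(z,\tau z)\,\Xi(\tau z,z)=(-1)^\ell$. At odd level $\Xi$ is therefore not symmetric, and no twisted inversion admits a Jandl structure. Each of the two gerbes nevertheless has four Jandl structures for the parity $g\mapsto g^\tau$.

\subsection{The Lie Group $U(N)$}

Let $N\geq2$. Here $\Lambda=\Z^N$ and $\ip\lambda\mu=\ell\,\lambda\cdot\mu+t\,|\lambda||\mu|$, with a positive integer $\ell$ and a real number $t>-\ell/N$. Since $\Pi=\Z$, there is a unique gerbe. It has
\begin{equation*}
\Xi(\lambda,\mu)=\e^{-\pi\im(\ell+t)|\lambda||\mu|},\qquad\beta(\lambda,\mu)=(-1)^{\ell(\lambda\cdot\mu-|\lambda||\mu|)} .
\end{equation*}
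Every twisted inversion has four Jandl structures. For the transposition $g\mapsto g^T$ they form a torsor over $U(1)\times\Z_2$. For $g\mapsto-g^T$ we have $\delta=(1,\dots,1)$ and $\beta(\delta,e_i)=(-1)^{\ell(N-1)}$. So this parity admits no Jandl structure precisely when $N$ is even and $\ell$ is odd, although $k^*\gerbe$ and $\gerbe^*$ are stably isomorphic.

For $N=2$ the obstruction can be seen independently. The fixed point set is the circle of antisymmetric unitary matrices, so the crosscap sign must be constant on it. The circle meets $SU(2)$ in two points, and on $SU(2)$ the parity is conjugate to the inversion. By (\ref{sign2}), the signs at the two points differ by $(-1)^\ell$.

\subsection{The Lie Group $PSU(3)^3$}

The corollary fails for semisimple groups. Give the three factors pairwise different integer levels, and let $z_1,z_2,z_3$ generate their fundamental groups. By Lemma \ref{l_gerbes} there is a gerbe with $\Xi(z_i,z_j)=\Xi(z_j,z_i)^{-1}=\e^{2\pi\im/3}$ for $i<j$. A diagram involution is an isometry, so it preserves each factor and $\tau z_i=\epsilon_iz_i$ with signs $\epsilon_i$. Condition (i) demands $\epsilon_i\epsilon_j=-1$ for all three pairs, which is impossible. This gerbe admits no Jandl structure for any parity.

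\subsection{The Lie Groups $SU(2)$ and $SO(3)$}

We close with two illustrations of Theorem \ref{t_PW}, both for $k(g)=g^{-1}$ and the constant field $\phi=1$.

Let $G=SU(2)$ at level $\ell$, let $\Sigma=\R P^2$, and let $h$ be the inclusion of the equatorial 2-sphere. Then $h\circ\sigma=-h$, so $h\cdot1=-1$ and $Pu=-u$. Hence $I(1,u)=0$, and
\begin{equation*}
\hol_\jandl(-1)=\hol(h)\,\hol_\jandl(1)=(-1)^\ell\,\hol_\jandl(1).
\end{equation*}
This agrees with (\ref{sign2}) and with the known relative sign of the two point-like orientifold planes \cite{HSS,HMSV2}.

Now let $G=SO(3)$ at even level $\ell$, and let $\lambda$ generate $\Lambda$, so that $\ip\lambda\lambda=\ell/2$. Let $\Sigma$ be the Klein bottle, with $\sigma(t_1,t_2)=(t_1+\frac12,-t_2)$, and let $h=\exp((t_1+t_2)\lambda)$. Then $[h]=x\otimes\lambda$ with $x\cdot\sigma^*x=-2$, and so $q(h)=(-1)^{\ell/2}$. The factor $q$ in the Polyakov-Wiegmann formula is thus non-trivial already in this case.

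\end{document}
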